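# A short proof of the Gkikas–Nguyen existence theorem for Hardy–Schrödinger equations with a gradient source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkikas and Nguyen proved that $-\Delta u-\mu d_\Sigma^{-2}u=g(u,|\nabla u|)$ is solvable for every small positive boundary measure when $g$ satisfies a subcritical integral condition. We give a short proof by pointwise comparison with the solution of the linear problem. It uses no weak Lebesgue estimates, no derivatives of the Green function and no approximation of $g$. It needs a weaker hypothesis on $g$ and gives pointwise bounds for $u$ and $\nabla u$. The same method also proves their capacitary existence theorems.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded $C^2$ domain. Let $\Sigma\subset\Omega$ be a compact $C^2$ submanifold without boundary, of dimension $0\le k<N-2$, with $\Sigma=\{0\}$ if $k=0$. Put
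$$D=\Omega\setminus\Sigma,\qquad d=\operatorname{dist}(\cdot,\partial\Omega),\qquad \sigma=\operatorname{dist}(\cdot,\Sigma),\qquad \delta=\min\{d,\sigma\},$$
and $L=\Delta+\mu\sigma^{-2}$. As in [1], assume that $\mu\le H^2$, where $H=(N-k-2)/2$, and that the first eigenvalue of $-L$ is positive. Set
$$\alpha=H-\sqrt{H^2-\mu},\qquad \phi=d\,\sigma^{-\alpha},\qquad n=N+\max\{1,-\alpha\}.$$
The function $\phi$ is comparable to the first eigenfunction. The critical exponents of [1] are
$$p_*=\min\Big\{\frac{N-\alpha}{N-\alpha-2},\frac{N+1}{N-1}\Big\}=\frac n{n-2},\qquad q_*=\min\Big\{\frac{N-\alpha}{N-\alpha-1},\frac{N+1}{N}\Big\}=\frac n{n-1}.$$

Let $G,K$ be the Green and Martin kernels of $-L$ in $D$, and let $\mathbb G,\mathbb K$ be the corresponding integral operators. For a probability measure $\nu$ on $\partial D=\partial\Omega\cup\Sigma$ and $\varrho>0$, consider
$$-Lu=g(u,|\nabla u|)\ \text{ in }D,\qquad \operatorname{tr}(u)=\varrho\nu. \tag{1}$$
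Here $g:[0,\infty)^2\to[0,\infty)$ is continuous and nondecreasing in each variable. Our solutions are positive, so the values of $g$ for $u<0$ play no role. By the linear theory [2], $u$ is a weak solution of (1) in the sense of [1] exactly when
$$g(u,|\nabla u|)\in L^1(D;\phi\,dx),\qquad u=\varrho\,\mathbb K[\nu]+\mathbb G[g(u,|\nabla u|)]. \tag{2}$$

### The theorem

**Theorem 1.** *Suppose that*
$$\Lambda_g:=\int_1^\infty g(s,s^{p_*/q_*})\,s^{-1-p_*}\,ds<\infty \tag{3}$$
*and that, for some $M>0$ and $\gamma>1$,*
$$g(\theta s,\theta t)\le M\theta^\gamma g(s,t)\qquad(0\le\theta\le1,\ \ s,t\ge0). \tag{4}$$
*Then there are $\varrho_0,C>0$, depending only on $N,\Omega,\Sigma,\mu,\Lambda_g,M,\gamma$, such that for every $\nu$ and every $\varrho\in(0,\varrho_0)$, problem (1) has a positive weak solution $u\in C^1(D)$ with*
$$u=\varrho\,\mathbb K[\nu]+v,\qquad v\ge0,\qquad v+\delta|\nabla v|\le C\varrho^\gamma\,\mathbb K[\nu]. \tag{5}$$

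### Previous results and what is new

The main theorem of Gkikas and Nguyen [1, Theorem 1.3] gives a weak solution $u\ge\varrho\mathbb K[\nu]$ under (3) and the condition
$$g(\theta_1s,\theta_2t)\le\tilde k\,(\theta_1^{\tilde p}+\theta_2^{\tilde q})\,g(s,t)\qquad(\theta_1,\theta_2,s,t\ge0),$$
where $\tilde p,\tilde q>1$. This condition implies (4) with $M=2\tilde k$ and $\gamma=\min\{\tilde p,\tilde q\}$. So Theorem 1 contains their theorem, including the critical case $\mu=H^2$.

The proof in [1] is the only one I know. It takes weak-$L^{p_*}$ estimates for $\mathbb G$ and $\mathbb K$ from [3], which treats $g=g(u)$. It then proves weak-$L^{q_*}$ estimates for their gradients through a series of level-set computations. Finally, it solves (1) for bounded smooth $g$ and passes to the limit by equi-integrability. Analogous theorems for $\Sigma=\partial\Omega$ and $\Sigma\subset\partial\Omega$ are in [4, 5].

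What is new here is a proof that needs none of these steps, together with the weaker hypothesis (4) and the estimate (5). For $h$ a multiple of $\mathbb K[\nu]$, the proof has two parts.

1. The single inequality $\mathbb G[g(h,h/\delta)]\le Ah$ implies existence. Interior regularity alone controls the gradient.
2. This inequality follows by summing over the dyadic layers $\{t\le\delta<2t\}$. The resulting series is the dyadic form of the integral (3).

Sections 2–4 contain the whole proof. Section 5 is a supplement that proves the capacitary theorems [1, Theorems 1.4 and 1.8] from the same criterion.

Several ideas have precedents. The criterion $\mathbb G[h^p]\le Ah$ for equations without a gradient term appears in Brezis–Cabré [6] and Kalton–Verbitsky [7]. Fixed point sets defined by pointwise bounds on $u$ and $\nabla u$ are used for power nonlinearities in [8] and [1]. The 3G method is classical [9], and Hirata [10] used generalized Kato conditions to construct solutions with boundary singularities. Treating a potential that is Dini-small relative to $\delta^{-2}$ as a perturbation is in the spirit of Ancona [11].

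### Results used without proof

We use Harnack's inequality, interior elliptic estimates, the Schauder–Tychonoff theorem, and the linear theory of [2], which is also the starting point of [1]. Besides (2), that theory supplies the following kernel bounds.

Let $R=2\operatorname{diam}\Omega$ and $\ell(r)=1+\log(R/r)$. Put $\kappa=1$ if $k=0$ and $\mu=(N-2)^2/4$, and $\kappa=0$ otherwise. With $r$ the distance between the two arguments,
$$G(x,y)\asymp r^{2-N}\Big(1\wedge\frac{d(x)d(y)}{r^2}\Big)\Big(1\wedge\frac{\sigma(x)\sigma(y)}{r^2}\Big)^{-\alpha}+\frac{\kappa}{(\sigma(x)\sigma(y))^{\alpha}}\log^+\frac{d(x)d(y)}{r^2}, \tag{6}$$
$$K(x,\xi)\asymp\phi(x)\cdot\begin{cases}r^{-N},&\xi\in\partial\Omega,\\ r^{2+2\alpha-N}+\kappa\ell(r),&\xi\in\Sigma.\end{cases} \tag{7}$$
In Sections 2–4, implicit constants depend only on $N,\Omega,\Sigma,\mu,\gamma$.

## 2. Elementary consequences of the kernel bounds

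For $x\in\overline\Omega$ and $0<r\le R$, define
$$Q_x(r)=r^{2-N}(r+d(x))^{-2}(r+\sigma(x))^{2\alpha},\qquad P_x(r)=Q_x(r)+\kappa\ell(r),$$
and write $P(x,y)=P_x(|x-y|)$. Since $2\alpha\le N-2$, the function $P_x$ is nonincreasing. Since $d$ and $\sigma$ are Lipschitz,
$$P_x(r)\asymp P_y(r')\quad\text{if } r\asymp r' \text{ and } |x-y|\lesssim r. \tag{8}$$
In particular, $P(x,y)\asymp P(y,x)$. Put $r_0=\frac14\operatorname{dist}(\Sigma,\partial\Omega)$.

**Lemma 2.** *We have $G(x,y)\asymp\phi(x)\phi(y)P(x,y)$ and $K(x,\xi)\asymp\phi(x)P(x,\xi)$.*

*Proof.* The right side of (7) is comparable to $\phi(x)P_\xi(r)$, which gives the second claim.

For the first, distinguishing $d(x)\le2r$ from $d(x)>2r$ gives
$$\max\{r^2,d(x)d(y)\}\asymp(r+d(x))^2,$$
and likewise for $\sigma$. So the first term of (6) is comparable to $\phi(x)\phi(y)Q_x(r)$.

If $\kappa=1$, the second term is $\phi(x)\phi(y)E$, where
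$$E=\frac1{d(x)d(y)}\log^+\frac{d(x)d(y)}{r^2}\lesssim\frac{\ell(r)}{(r+d(x))^2}.$$
If $r+\sigma(x)\ge r_0$, both $E$ and $\ell(r)$ are $\lesssim Q_x(r)$. Otherwise $d(x),d(y)\ge3r_0>3r$, so $E\asymp\ell(r)$. In both cases $Q_x(r)+E\asymp P_x(r)$. ∎

Say that $x\in D$ has *type* $\partial\Omega$ if $d(x)\le\sigma(x)$, and *type* $\Sigma$ otherwise. To each type attach an exponent $a$ and a codimension $m$:
$$(a,m)=(1,1)\ \text{ for }\partial\Omega,\qquad (a,m)=(-\alpha,N-k)\ \text{ for }\Sigma.$$
Then $m+2a\ge2$, and equality forces $a=-H<0$. Since $\max\{d,\sigma\}\ge2r_0$,
$$\phi(x)\asymp\delta(x)^a,\qquad Q_x(r)\asymp r^{2-N}(r+\delta(x))^{-2a}. \tag{9}$$

For $\Gamma\in\{\partial\Omega,\Sigma\}$ and $0<r,t\le R$, we have the usual bound on the volume of a tube:
$$\big|\{y\in B(z,r):\operatorname{dist}(y,\Gamma)<2t\}\big|\lesssim r^N(1+r/t)^{-m}. \tag{10}$$
This is trivial for $r\le t$. For $r>t$, cover $\Gamma\cap B(z,3r)$ by $O((r/t)^{N-m})$ balls of radius $t$.

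**Lemma 3.** *Let $\nu$ be a probability measure on $\partial D$.*

(a) *$\mathbb K[\nu]\lesssim\delta^{2-n}$ in $D$, and $\mathbb K[\nu]\lesssim\delta^{3-n}$ at points where $a<0$.*

(b) *For measurable $V\ge0$,*
$$\mathbb G\big[V\,\mathbb K[\nu]\big]\lesssim\|V\|_*\,\mathbb K[\nu],\qquad\text{where}\quad \|V\|_*=\sup_{z\in\overline\Omega}\int_DP(y,z)\phi(y)^2V(y)\,dy.$$

(c) *Let $0<t\le R$, and let $S$ be the set of points of one given type with $t\le\delta<2t$. Then $\|\mathbf 1_S\|_*\lesssim t^2$ if $a\ge0$, and $\|\mathbf 1_S\|_*\lesssim t^2\ell(t)$ if $a<0$.*

*Proof.* (a) Write $\delta=\delta(x)$. Since $|x-\xi|\ge\delta$ and $a>2-N$,
$$K(x,\xi)\lesssim\delta^aP_x(\delta)\lesssim\delta^{2-N-a}+\delta^a\ell(\delta)\lesssim\delta^{2-N-\max\{a,0\}}.$$
Now use $n\ge N+a$ and $n\ge N+1$.

(b) One of $|x-y|$ and $|y-\xi|$ is at least $|x-\xi|/2$. By (8) and monotonicity, $\min\{P(x,y),P(y,\xi)\}\lesssim P(x,\xi)$. This gives the 3G inequality
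$$P(x,y)P(y,\xi)\lesssim P(x,\xi)\big(P(y,x)+P(y,\xi)\big).$$
Multiply by $\phi(x)\phi(y)^2V(y)$, integrate with respect to $dy\,d\nu(\xi)$, and use Lemma 2.

(c) For $y\in S$, (9) gives $\phi(y)^2Q_y(r)\asymp r^{2-N}(1+r/t)^{-2a}$. Split $S$ into annuli about $z$ of radii $r=2^{-j}R$, $j\ge0$. By (10), the term $Q$ contributes at most a constant times
$$\sum_r r^2(1+r/t)^{-m-2a}\lesssim t^2\Big(1+\sum_{t<r\le R}(t/r)^{m+2a-2}\Big).$$
For the term $\kappa\ell$, split the integral at $|y-z|=t$. It contributes at most a constant times
$$t^{2a}(t^N+|S|)\,\ell(t)\lesssim t^{m+2a}\ell(t).$$
Both contributions are $O(t^2)$ if $m+2a>2$. They are $O(t^2\ell(t))$ if $m+2a=2$, which occurs only when $a<0$. ∎

## 3. An existence criterion

**Proposition 4.** *Assume (4). Let $h$ be a positive solution of $Lh=0$ in $D$ such that, for some $A>0$,*
$$\mathbb G[g(h,h/\delta)]\le Ah\quad\text{in }D. \tag{11}$$
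*There is $c=c(N,\Omega,\Sigma,\mu,\gamma)>0$ such that, for $0<\varrho<c\min\{1,(MA)^{-1/(\gamma-1)}\}$, the equation*
$$u=\varrho h+\mathbb G[g(u,|\nabla u|)]$$
*has a solution $u=\varrho h+v\in C^1(D)$ with $v\ge0$ and $v+\delta|\nabla v|\lesssim MA\varrho^\gamma h$. Moreover, $g(u,|\nabla u|)\in L^1(D;\phi\,dx)$.*

*Proof.* Put $B_x=B(x,\delta(x)/2)$. On $B(x,3\delta(x)/4)$ the potential $\mu\sigma^{-2}$ is $O(\delta(x)^{-2})$. Harnack's inequality therefore gives $h\asymp h(x)$ on $B_x$.

If $-Lw=f$ with $w$ and $f$ locally bounded, the interior estimates for Poisson's equation give $w\in C^{1,1/2}_{\rm loc}(D)$ and
$$\delta(x)|\nabla w(x)|+\delta(x)^{3/2}[\nabla w]_{C^{0,1/2}(B(x,\delta(x)/4))}\lesssim\sup_{B_x}\big(|w|+\delta^2|f|\big). \tag{12}$$
In particular, $|\nabla h|\lesssim h/\delta$.

By Harnack's inequality and the monotonicity of $g$, there is a constant $c_1\in(0,1]$ such that $F=g(c_1h,c_1h/\delta)$ satisfies
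$$F(x)\le g\big(h(y),h(y)/\delta(y)\big)\qquad(y\in B_x).$$
By Lemma 2 and (9), $G(x,y)\gtrsim\delta(x)^{2-N}$ for $y\in B_x$. Restricting the integral in (11) to $B_x$ thus gives $\delta^2F\lesssim Ah$. Since also $F\le g(h,h/\delta)$,
$$\mathbb G[F]+\delta^2F\lesssim Ah. \tag{13}$$

Give $C^1(D)$ the Fréchet topology of locally uniform convergence of functions and their gradients. The set
$$X=\{v\in C^1(D):\ v\ge0,\ \ v+\delta|\nabla v|\le\varrho h\}$$
is nonempty, closed and convex. For $v\in X$, put
$$f_v=g\big(\varrho h+v,|\nabla(\varrho h+v)|\big),\qquad Tv=\mathbb G[f_v].$$
The two arguments of $g$ are at most $C_1\varrho h$ and $C_1\varrho h/\delta$, for a constant $C_1$. If $C_1\varrho\le c_1$, then (4) gives
$$0\le f_v\le M(C_1\varrho/c_1)^\gamma F. \tag{14}$$
By (13), $Tv+\delta^2f_v\lesssim MA\varrho^\gamma h$. Applying (12) to $Tv$, we obtain
$$Tv+\delta|\nabla Tv|\lesssim MA\varrho^\gamma h.$$
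Hence $T(X)\subset X$ for $\varrho$ in the stated range.

The Hölder bound in (12) and the Arzelà–Ascoli theorem show that $T(X)$ is relatively compact in $C^1(D)$. If $v_j\to v$ in $X$, then $Tv_j\to Tv$ pointwise by (13), (14) and dominated convergence. By compactness, the convergence holds in $C^1(D)$. So $T$ is continuous, and the Schauder–Tychonoff theorem gives $v\in X$ with $Tv=v$.

Finally, $P\gtrsim1$, so $\phi(x)\int_Df_v\phi\,dy\lesssim\mathbb G[f_v](x)<\infty$. ∎

## 4. Proof of Theorem 1

By Lemma 3(a), there is $c_0>0$, independent of $\nu$, such that $h=c_0\mathbb K[\nu]$ satisfies $h\le\delta^{2-n}$. Put
$$V=\frac{g(h,h/\delta)}h,\qquad \psi(t)=t^n\,g(t^{2-n},t^{1-n}).$$

The substitution $s=t^{2-n}$ turns (3) into
$$\Lambda_g=(n-2)\int_0^1\psi(t)\,\frac{dt}t.$$
Since $g$ is nondecreasing, $\psi(t)\le2^n\psi(t')$ for $t/2\le t'\le t$, and $\psi(t)\le t^n\psi(1)$ for $t\ge1$. Therefore
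$$\sum_{t\in2^{\mathbb Z},\ t\le R}\psi(t)\lesssim\Lambda_g. \tag{15}$$

Let $S$ be a layer as in Lemma 3(c). On $S$ the function $\theta=t^{n-2}h$ satisfies
$$\theta\le1,\qquad h=\theta\,t^{2-n},\qquad h/\delta\le\theta\,t^{1-n}.$$
So (4) gives
$$V\le M\,\theta^{\gamma-1}\,t^{-2}\psi(t)\quad\text{on }S.$$
If $a<0$, then $\theta\lesssim t$ by Lemma 3(a), and $t^{\gamma-1}\ell(t)\lesssim1$. For either sign of $a$, Lemma 3(c) therefore yields
$$\|V\mathbf 1_S\|_*\lesssim M\psi(t).$$

The layers of the two types, with $t\in2^{\mathbb Z}$ and $t\le R$, cover $D$. Summing and using (15), we get $\|V\|_*\lesssim M\Lambda_g$. By Lemma 3(b),
$$\mathbb G[g(h,h/\delta)]=\mathbb G[Vh]\lesssim M\Lambda_g\,h.$$
Proposition 4, applied with $\varrho/c_0$ in place of $\varrho$, gives $u$ satisfying (2) and (5). All constants are independent of $\nu$. ∎

## 5. Supplement: the capacitary theorems

Let $g(u,|\nabla u|)=u^p|\nabla u|^q$, where $p,q\ge0$ and $s:=p+q>1$. Put $s'=s/(s-1)$ and, with $r=|x-y|$,
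$$d\omega=d^{\,p+1}\sigma^{-\alpha(p+1)-(\alpha+1)q}\,dx,\qquad J(x,y)=\frac{\max\{r,\sigma(x),\sigma(y)\}^{2\alpha+1-\kappa\varepsilon}}{r^{N-1}\max\{r,d(x),d(y)\}}.$$
Here $\varepsilon>0$ is arbitrary and matters only when $\kappa=1$. The capacity used in [1] is
$$\operatorname{Cap}(E)=\inf\Big\{\int_D f^{s'}d\omega:\ f\ge0,\ \int_D J(\xi,y)f(y)\,d\omega(y)\ge1\text{ for all }\xi\in E\Big\}.$$

**Theorem 5.** *Suppose that $\alpha p+(\alpha+1)q<2+\alpha$ and that $\nu(E)\le C_0\operatorname{Cap}(E)$ for all Borel sets $E\subset\partial D$. Then, for small $\varrho>0$, problem (1) has a weak solution satisfying (5) with $\gamma=s$.*

This contains Theorem 1.4 ($\kappa=0$) and Theorem 1.8 ($\kappa=1$) of [1]. Those are proved there by verifying the hypotheses of the Kalton–Verbitsky theorem [7]. We argue directly, borrowing from [7] the splitting into near and far parts.

*Proof.* Constants may now also depend on $p,q,\varepsilon,C_0$. Write
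$$w_E(y)=\int_{E\cap\partial D}P(y,\xi)\,d\nu(\xi),\qquad w=w_{\partial D}.$$
We have $\mathbb K[\nu]\asymp\phi w$ and $d\omega\asymp\phi^{s+1}\delta^{-q}dx$. By Lemma 2 and Proposition 4, it suffices to prove
$$\int_DP(x,y)\,w(y)^s\,d\omega(y)\lesssim w(x)\qquad(x\in D). \tag{16}$$

*Step 1: a testing inequality.* We have $J(\xi,y)\asymp r^{-N}$ for $\xi\in\partial\Omega$, and $J(\xi,y)\asymp r^{2+2\alpha-N-\kappa\varepsilon}$ for $\xi\in\Sigma$. Thus $P(y,\xi)\lesssim J(\xi,y)$.

Let $f\ge0$ have norm one in $L^{s'}(\omega)$, and put $U(\xi)=\int J(\xi,y)f(y)\,d\omega(y)$. The capacity hypothesis gives $\nu\{U>\lambda\}\le C_0\lambda^{-s'}$. Hence
$$\int fw_E\,d\omega\lesssim\int_EU\,d\nu\lesssim\int_0^\infty\min\{\nu(E),\lambda^{-s'}\}\,d\lambda\lesssim\nu(E)^{1/s}.$$
By duality,
$$\int_Dw_E^s\,d\omega\lesssim\nu(E). \tag{17}$$

*Step 2: volumes.* Fix $x\in D$, of type $\Gamma$, and put $\beta=a(s+1)-q$. The assumptions on $p,q$ give $\beta>2a-2\ge-m$. We claim that
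$$\omega(B(x,r))\asymp r^N(r+\delta(x))^\beta\qquad(0<r\le R). \tag{18}$$
It suffices to treat $r<r_0$. The density of $\omega$ on $B(x,r)\cap D$ is then comparable to $\operatorname{dist}(\cdot,\Gamma)^\beta$, so the claim is clear if $\delta(x)\ge2r$.

Suppose $\delta(x)<2r$. The upper bound follows by summing (10), with weight $t^\beta$, over dyadic $t\le3r$; the sum converges because $\beta+m>0$. For the lower bound, $|B(x,r)\cap D|\gtrsim r^N$. By (10), at least half of this set has $\operatorname{dist}(\cdot,\Gamma)\asymp r$. This proves (18).

For $j\ge0$, put
$$r_j=2^{-j}R,\qquad B_j=B(x,r_j),\qquad P_j=P_x(r_j),\qquad b_j=P_j\,\omega(B_j).$$
By (9) and (18),
$$b_j\asymp r_j^2(r_j+\delta(x))^{\beta-2a}+\kappa\,r_j^N(r_j+\delta(x))^\beta\ell(r_j).$$
Since $\beta-2a>-2$ and $\beta>-N$, there is $\eta>0$, independent of $x$, such that
$$b_j\lesssim2^{-\eta(j-i)}b_i\qquad(i\le j). \tag{19}$$

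*Step 3: summation.* Put $A_j=B_j\setminus B_{j+1}$ and $c_j=(P_j-P_{j-1})\nu(B_j)\ge0$, with $P_{-1}=0$ and $A_{-1}=\emptyset$. Telescoping gives
$$\sum_{i\le j}c_i=\sum_iP_{\min\{i,j\}}\,\nu(A_i),\qquad \sum_jc_j=\sum_iP_i\,\nu(A_i)\asymp w(x).$$

By (8), $w_{B_j}\gtrsim P_j\nu(B_j)$ on $B_j\cap D$. So (17) gives $b_j(P_j\nu(B_j))^{s-1}\lesssim1$, and hence $b_jc_j^s\lesssim c_j$. By (19) and Young's convolution inequality,
$$\sum_jb_j\Big(\sum_{i\le j}c_i\Big)^s\lesssim\sum_j\Big(\sum_{i\le j}2^{-\eta(j-i)/s}b_i^{1/s}c_i\Big)^s\lesssim\sum_jb_jc_j^s\lesssim w(x). \tag{20}$$

Let $y\in A_j$ and $\xi\in A_i$ with $|i-j|\ge2$. Then $|y-\xi|\ge r_{\min\{i,j\}}/4$, so $P(y,\xi)\lesssim P_{\min\{i,j\}}$ by (8). With $E_j=A_{j-1}\cup A_j\cup A_{j+1}$, it follows that
$$w\lesssim w_{E_j}+\sum_{i\le j}c_i\quad\text{on }A_j\cap D.$$
Now (17), (20) and $P_j\asymp P_{j+1}$ give
$$\int_DP(x,y)w(y)^s\,d\omega(y)\lesssim\sum_jP_j\,\nu(E_j)+\sum_jb_j\Big(\sum_{i\le j}c_i\Big)^s\lesssim w(x).$$
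This is (16). ∎

The Bessel capacity criteria of [1] are deduced there from these capacitary theorems by a comparison of capacities. We do not revisit that step.
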